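# The Smale invariant of a holomorphic germ as a difference of two degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** A holomorphic germ $\Phi:(\mathbb C^2,0)\to(\mathbb C^3,0)$ that is singular only at the origin induces an immersion $S^3\looparrowright S^5$. Némethi and Pintér proved that its Smale invariant is minus the number of cross caps of a stabilization of $\Phi$. We give a short proof of this theorem, including the sign and the algebraic formula for the number of cross caps. One matrix multiplication expresses the Smale invariant as the difference of the degrees of two holomorphic maps to $\mathbb C^2$, and the argument principle evaluates this difference.

## 1. Introduction

Let $\Phi:(\mathbb C^2,0)\to(\mathbb C^3,0)$ be a holomorphic germ that is an immersion away from the origin. Its link is an immersion $f:S^3\looparrowright S^5$, whose regular homotopy class is determined by the Smale invariant $\Omega(f)\in\mathbb Z$. The definitions, with the sign convention of [NP, P], are recalled in §2.

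Write $\mathcal O_x$ for the ring of holomorphic germs at $x\in\mathbb C^2$. For a holomorphic $3\times2$ matrix $A$, write $J(A)$ for the ideal generated by its $2\times2$ minors. The following theorem answers a question of Mumford. It is the main theorem of [NP] and of Pintér's thesis [P, Chapter 3].

**Theorem (Némethi–Pintér).**

(a) *The regular homotopy classes represented by links of such germs are exactly those with $\Omega\le 0$.*

(b) *For every such germ $\Phi$ and every stabilization $\Phi_\lambda$ of it,*
$$
\Omega(f)=-\dim_{\mathbb C}\mathcal O_0/J(d\Phi)=-\#\{\text{cross caps of }\Phi_\lambda\}.
$$

There is no assumption of finite determinacy or of corank one.

### Earlier proofs

The proof in [NP, P] is the simplest complete one I know of. It introduces a complex Smale invariant, the class of $d\Phi$ in $\pi_3(V_2(\mathbb C^3))$, and has three main parts.

1. The complex invariant is compared with $\Omega(f)$. For this, $\Phi$ is thickened to a map of three complex variables, a 5-sphere is built in the source, and adapted framings are constructed in the source and the target.
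2. The complex invariant is identified with a linking number with the variety of matrices of rank at most one. The identification is normalized by homotopy and transversality computations for the cross cap. The linking number is then evaluated on a stabilization.
3. The equality of the number of cross caps with $\dim\mathcal O_0/J(d\Phi)$ is quoted from Mond [M1, M2]. It rests on the Cohen–Macaulay property of determinantal rings. It is reproved in [NP] only for corank one.

Tanabe [T] has since partially recovered and generalized the formula within a theory of relative Thom polynomials. His approach uses relative characteristic classes, a structure theorem, and the vanishing of a correction term.

### What is new

The contribution of this note is the proof.

- Part 1 is replaced by a straight-line homotopy (Lemma 2).
- Parts 2 and 3 are replaced by a single calculation (Proposition 3). The identity (2) splits the Smale invariant into two ordinary mapping degrees, and the same two maps compute the colength of $J(d\Phi)$.

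The proof uses no determinantal variety, linking number or characteristic class, and no normalization on an example. The first equality in (b) is obtained without deforming $\Phi$. Mond's formula is not assumed: it follows, in every corank.

The idea of studying $d\Phi$ on the boundary sphere comes from [NP], as does the choice of examples for (a). The algebraic identity (4) is a classical instance of linkage [PS]; see [CLU] for related colength formulas. We prove it directly.

## 2. Definitions and standard facts

Identify $\mathbb R^4=\mathbb C^2=\mathbb H$ by $(z,w)=z+wj$, and regard
$$S^3=\partial D^4\subset\mathbb R^4\subset\mathbb R^5\subset\mathbb R^6=\mathbb C^3.$$
Write $GL_n^+$ for the group of real $n\times n$ matrices with positive determinant. Complex matrices are also regarded as real linear maps. The degree of a map $g:S^3\to\mathbb C^2\setminus\{0\}$ means the degree of $g/|g|$.

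**The sign convention.** Let $L_q$ and $R_q$ denote left and right multiplication by the quaternion $q$. Inclusion induces an isomorphism $\pi_3(GL_5^+)\cong\pi_3(GL_6^+)$. These groups are infinite cyclic, generated by $q\mapsto\operatorname{diag}(L_q,I)$ [St]. As in [NP, P], this generator is called $1$.

Thus every map $M$ from $S^3$ to $GL_5^+$ or $GL_6^+$ has a class $[M]\in\mathbb Z$. As in any connected Lie group, base points are irrelevant and $[MM']=[M]+[M']$.

**The Smale invariant.** Let $f:S^3\looparrowright S^5$ be an immersion. Choose a point $P\notin f(S^3)$ and a diffeomorphism $\psi:\mathbb R^5\to S^5\setminus\{P\}$. Extend $\psi^{-1}\circ f$ to an orientation-preserving immersion $F$ of a neighbourhood of $S^3\subset\mathbb R^5$ into $\mathbb R^5$. Then
$$\Omega(f)=[dF|_{S^3}].$$
This is the definition of Hughes and Melvin used in [NP, P]. It identifies the set of regular homotopy classes with $\mathbb Z$ [Sm, HM].

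**The link.** For small $\varepsilon>0$, a small representative of $\Phi$ is transverse to the sphere $S^5$ of radius $\varepsilon$, and $B=\{|\Phi|\le\varepsilon\}$ is a smooth closed ball. Its boundary is identified with $S^3$ by an isotopy from a round sphere [L, (2.2), (2.5)]. By isotopy extension, this identification extends to an orientation-preserving diffeomorphism $\phi:D^4\to B$. The link is
$$f=\Phi\circ\phi|_{S^3}.$$
We use $\phi$ to regard maps on $\partial B$ as maps on $S^3$.

**Stabilizations.** A stabilization is a holomorphic family $\Phi_\lambda$ with $\Phi_0=\Phi$ that is stable for small $\lambda\ne0$. We use only that every non-immersive point of such a $\Phi_\lambda$ is a *cross cap*, that is, has the form $(s,t)\mapsto(s,t^2,st)$ in local holomorphic coordinates. These points tend to $0$ as $\lambda\to0$, so they may be counted in $B$.

**Complex analysis.** We use two textbook facts.

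- *Hartogs' theorem.* A holomorphic function on a punctured neighbourhood of a point of $\mathbb C^2$ extends across that point.
- *The argument principle* ([AGV, §5], [GH, Chapter 5]). If $g=(g_1,g_2)$ is holomorphic near $B$ and has no zero on $\partial B$, then it has finitely many zeros in $B$, and
$$
\deg(g|_{\partial B})=\sum_{x\in B}\dim\mathcal O_x/(g_1,g_2).\tag{1}
$$

## 3. From the link to the Jacobian matrix

Let $V$ be the space of injective real linear maps $\mathbb R^4\to\mathbb R^6$, and let $E\in V$ be the inclusion. The map $GL_6^+\to V$, $M\mapsto ME$, is a principal bundle. Its group is
$$
H=\left\{\begin{pmatrix}I_4&*\\0&G\end{pmatrix}:G\in GL_2^+\right\}\simeq S^1 .
$$
Since $\pi_2(H)=\pi_3(H)=0$, every map $A:S^3\to V$ can be written as $A=ME$, with $M:S^3\to GL_6^+$ unique up to homotopy. We put $[A]=[M]\in\mathbb Z$. By homotopy lifting, this is a homotopy invariant of $A$.

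Right multiplication by $q=(z,w)$ is complex linear, with matrix
$$
R_q=\begin{pmatrix}z&-\bar w\\ w&\bar z\end{pmatrix}.
$$
The minus sign in the theorem comes from the following observation.

**Lemma 1.** *For $g:S^3\to\mathbb C^2\setminus\{0\}$, the maps $\operatorname{diag}(R_g,1)$ and $\operatorname{diag}(1,R_g)$ from $S^3$ to $GL_3(\mathbb C)\subset GL_6^+$ both have class $-\deg g$.*

*Proof.* The two maps are conjugate by a constant element of $GL_3(\mathbb C)$, so they have the same class. Quaternion conjugation $\kappa$ has determinant $-1$ and satisfies $\kappa R_q\kappa=L_{\kappa(q)}$. Conjugation by $\operatorname{diag}(\kappa,1,-1)\in GL_6^+$ therefore turns the first map into $\operatorname{diag}(L_{\kappa\circ g},I_2)$. Its class is $\deg(\kappa\circ g)=-\deg g$. ∎

**Lemma 2.** $\Omega(f)=[d\Phi|_{\partial B}]$.

*Proof.* With $\psi$, $F$ and $\phi$ as in §2, define maps $A_0,A_1:S^3\to V$ by
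$$
A_0(x)=d(\psi\circ F)_x|_{\mathbb R^4},\qquad A_1(x)=d(\Phi\circ\phi)_x .
$$

For $y\in\mathbb R^5$, let $\Psi(y)$ be the $6\times6$ matrix $(d\psi_y,\pm\psi(y))$, with the constant sign chosen to make the determinant positive. Then
$$A_0(x)=\Psi(F(x))\operatorname{diag}(dF_x,1)\,E.$$
The first factor is null-homotopic because $\mathbb R^5$ is contractible. Hence $[A_0]=\Omega(f)$.

Next, $A_1(x)=d\Phi_{\phi(x)}\,d\phi_x$. The map $d\phi:S^3\to GL_4^+$ extends over $D^4$, so it is homotopic to the constant identity matrix. Hence $[A_1]=[d\Phi|_{\partial B}]$.

Finally, write $\mathbb R^4=T_xS^3\oplus\mathbb Rx$. On $T_xS^3$, both $A_0(x)$ and $A_1(x)$ equal the injection $df_x:T_xS^3\to T_{f(x)}S^5$. The vector $A_0(x)x$ lies in $T_{f(x)}S^5$, whereas $A_1(x)x$ does not, since $\Phi$ is transverse to $S^5$. So $(1-\tau)A_0(x)+\tau A_1(x)$ is injective for $0<\tau\le1$, as it is for $\tau=0$. Thus $[A_0]=[A_1]$. ∎

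## 4. The calculation

**Proposition 3.** *Let $A$ be a $3\times2$ matrix of functions holomorphic near $B$, with rank two on $\partial B$. Then*
$$
[A|_{\partial B}]=-\sum_{x\in B}\dim\mathcal O_x/J(A).
$$

*Proof.* **Step 1: choose the first row.** For $x\in\partial B$, the row vectors $\ell$ with $\ell A(x)=0$ form a complex line. This defines a smooth map $\partial B\to\mathbb{CP}^2$, which is not onto because $3<4$. Hence there is a constant row vector $\ell$ such that $\ell A$ has no zero on $\partial B$.

Multiply $A$ on the left by a matrix in $GL_3(\mathbb C)$ with first row $\ell$. This changes neither $J(A)$ nor $[A|_{\partial B}]$. We may therefore assume that the first row of $A$ has no zero on $\partial B$.

Let $a$ and $b$ be the columns of $A$. Denote the three minors by
$$
m_2=a_1b_2-a_2b_1,\qquad m_3=a_1b_3-a_3b_1,\qquad \delta=a_2b_3-a_3b_2,
$$
and consider the two holomorphic maps
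$$r=(a_1,b_1),\qquad m=(m_2,m_3).$$

**Step 2: the class is a difference of two degrees.** In this step all maps are restricted to $\partial B$. Put $\bar r=(\bar a_1,\bar b_1)$. Then $R_{\bar r}$ is invertible, and
$$
A\,R_{\bar r}
=\begin{pmatrix}a_1&b_1\\a_2&b_2\\a_3&b_3\end{pmatrix}
\begin{pmatrix}\bar a_1&-b_1\\ \bar b_1&a_1\end{pmatrix}
=\begin{pmatrix}|r|^2&0\\ *&m_2\\ *&m_3\end{pmatrix}.\tag{2}
$$
This matrix has rank two, so $m$ has no zero on $\partial B$.

Move the first column of (2) along a straight line to $(1,0,0)^{T}$. Its top entry stays positive, so the rank stays two. The resulting matrix is $\operatorname{diag}(1,R_m)E$. Therefore $A$ is homotopic in $V$ to
$$
\operatorname{diag}(1,R_m)\,E\,R_{\bar r}^{-1}
=\operatorname{diag}(1,R_m)\operatorname{diag}(R_{\bar r},1)^{-1}E .
$$
Complex conjugation preserves the orientation of $\mathbb C^2$, so $\deg\bar r=\deg r$. Lemma 1 now gives
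$$
[A|_{\partial B}]=\deg r-\deg m.\tag{3}
$$

**Step 3: the colength is a difference of two multiplicities.** The maps $r$ and $m$ have no zeros on $\partial B$, so they have finitely many zeros in $B$. Fix $x\in B$. We claim that
$$
\dim\mathcal O_x/J(A)=\dim\mathcal O_x/(m_2,m_3)-\dim\mathcal O_x/(a_1,b_1).\tag{4}
$$
Multiplication by $\delta$ gives a map $\mathcal O_x\to\mathcal O_x/(m_2,m_3)$ with cokernel $\mathcal O_x/J(A)$. It suffices to show that its kernel is the ideal $(a_1,b_1)$.

For $v\in\mathcal O_x^3$ we have
$$\det(v,a,b)=v_1\delta-v_2m_3+v_3m_2 .$$
So the kernel consists of the first entries $v_1$ of the vectors $v$ with $\det(v,a,b)=0$.

These vectors are exactly the combinations $\alpha a+\beta b$ with $\alpha,\beta\in\mathcal O_x$. Every such combination clearly has determinant zero. Conversely, $m\neq0$ on a punctured neighbourhood of $x$, so $a$ and $b$ are independent there. If $\det(v,a,b)=0$, then on that punctured neighbourhood $v=\alpha a+\beta b$ for unique functions $\alpha$ and $\beta$. They are holomorphic by Cramer's rule and extend across $x$ by Hartogs' theorem.

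Taking first entries, the kernel is $(a_1,b_1)$. This proves (4).

Now sum (4) over $x\in B$ and apply (1) and (3):
$$
\sum_{x\in B}\dim\mathcal O_x/J(A)=\deg m-\deg r=-[A|_{\partial B}].\qquad ∎
$$

## 5. Proof of the theorem

**(b)** The matrix $d\Phi$ has rank two on $B\setminus\{0\}$. Lemma 2 and Proposition 3 give
$$
\Omega(f)=[d\Phi|_{\partial B}]=-\dim\mathcal O_0/J(d\Phi).
$$

Let $\Phi_\lambda$ be a stabilization, and take $\varepsilon$ so small that the family is defined near $B$. For small $\lambda\neq 0$, the matrix $d\Phi_\lambda$ has rank two on $\partial B$ and is homotopic there to $d\Phi$ in $V$. Proposition 3, applied to $d\Phi_\lambda$, gives
$$
\Omega(f)=[d\Phi_\lambda|_{\partial B}]=-\sum_{x\in B}\dim\mathcal O_x/J(d\Phi_\lambda).
$$
Each summand is independent of local coordinates, because multiplying a matrix by invertible matrices preserves its ideal of minors. At an immersive point the summand is $0$. At a cross cap $(s,t^2,st)$ the minors are $2t$, $s$ and $-2t^2$, so the summand is $1$. The sum is therefore the number of cross caps.

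**(a)** By (b), every link has $\Omega\le0$. Conversely, for $k\ge0$ take Mond's germ
$$\Phi(s,t)=(s,\;t^2,\;t^3+s^kt).$$
Its minors are $2t$, $3t^2+s^k$ and a multiple of $t$, so $J(d\Phi)=(t,s^k)$. Thus $\Phi$ is an immersion away from the origin, and (b) gives $\Omega(f)=-k$. ∎

## 6. A formula for computations

The proof also gives a convenient way to evaluate the invariant. Write $\Phi=(h,g_2,g_3)$ and $\{h,g\}=h_sg_t-h_tg_s$. If $h$ has at most an isolated critical point at $0$, then Step 1 is unnecessary for small $\varepsilon$. Lemma 2, (3) and (1) give
$$
\Omega(f)=\mu(h)-\dim\mathcal O_0/(\{h,g_2\},\{h,g_3\}),
$$
where $\mu(h)=\dim\mathcal O_0/(h_s,h_t)$ is the Milnor number.

If moreover the three components are homogeneous of degrees $d_1,d_2,d_3$, Bézout's theorem yields
$$
\Omega(f)=(d_1-1)^2-(d_1+d_2-2)(d_1+d_3-2).
$$
For the covering map $(st,s^k,t^k)$ of the $A_{k-1}$ singularity, this is $1-k^2$. For the covering map of $E_8$, with degrees $12,20,30$, it is $121-30\cdot40=-1079$. Both values agree with those in [NP, P].
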